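\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cL}{\mathcal L}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\title{On the least shortfall probability of a portfolio:\\
a proof without the Bellman equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Puhalskii and Stutzer found an asymptotic lower bound for the probability
that a portfolio lags behind a benchmark, in a diffusion market driven by a
nonlinear economic factor. We give a short proof of their bound. The decay
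rate is shown to be the least entropy cost of a stationary change of drift
under which even the growth--optimal portfolio misses the target, and a near
minimizer is smoothed by a Gaussian convolution. No nonlinear equation is
solved, no stability condition is used, and the bound is uniform over
portfolios. We also prove that the bound is tight.

\medskip\noindent\textbf{JEL Classification} C6
\end{abstract}

\section{Introduction}\label{sec:intro}

A fund is commonly measured against an index, see Roll \cite{Roll}, and the
money it attracts depends on how it compares with that index, see Sensoy
\cite{Sensoy}. Its manager therefore has reason to keep the probability of
trailing the index small. Over a long horizon this probability can decay
exponentially, and one would like to know the best rate of decay and the
portfolios that achieve it.

This criterion was studied in discrete time by Stutzer \cite{Stu}, and its
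counterpart for outperformance by Pham \cite{Pham}. Hata, Nagai, and Sheu
\cite{HNS} solved the shortfall problem for a linear Gaussian factor model, and
Nagai \cite{Nag} treated nonlinear models with the safe asset as the
benchmark. Puhalskii and Stutzer \cite{PS} allowed a general benchmark. Their
main theorem bounds from below the shortfall probability of every portfolio,
and their second theorem gives conditions under which certain portfolios attain
the bound. Puhalskii \cite{Puh19} carried the same methods over to
outperformance and to risk--sensitive criteria.

In these works on diffusion factor models, the lower bound comes from the
optimal change of measure, and most of the effort goes into constructing
it. In \cite{PS} this takes a minimax theorem, regularity theory for invariant
measures, the solution of an ergodic Bellman equation by the method of Kaise and
Sheu \cite{KS}, and a proof that the Bellman constant is differentiable in the
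risk parameter.

We observe that a nearly optimal change of measure is enough, and that one can
be read off from the definition of the rate. The Riesz representation theorem
turns a density that occurs in this definition into a drift for which
the density is stationary. A supporting line to a convex function of one
variable selects a density and a drift that meet the shortfall constraint.
A convolution makes them smooth, and the ergodic theorem finishes the proof.
None of the four steps listed in the preceding paragraph is needed. Neither are
the stability condition and the moment condition of \cite{PS}.

The individual tools are known. The concluding change of measure, in which the
portfolio is absorbed into a stochastic exponential, is that of \cite{HNS} and
\cite{PS}; it expresses the num\'eraire property of the growth--optimal
portfolio, cf.\ \cite{KK}. Auxiliary ergodic control problems appear in
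\cite{FS,Nag}. Optimizing over stationary pairs is the linear programming
approach to ergodic control \cite{Sto,BB}, and multipliers for constraints are
used in that setting in \cite{BG}. Tilting to a regular ergodic process goes
back to Donsker and Varadhan \cite{DV}. The use of the Riesz theorem is familiar
from Dawson and G\"artner \cite{DG}; in \cite{Puh16,PS} it serves to prove
regularity of densities. Our smoothing step is a commutator estimate of the
Friedrichs and DiPerna--Lions type \cite{DL}, cf.\ \cite{BKR96}. What we add is
the way these tools are combined so as to avoid the Bellman equation.

Section \ref{sec:model} describes the model, explains the idea, and states the
results. Section \ref{sec:prelim} contains the lemmas, and Section
\ref{sec:proofs} the proofs of the theorems. The lower bound uses only
Lemmas \ref{le:dual}--\ref{le:lln}. No result of \cite{PS} is used in any
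proof.

\section{The model and the main results}\label{sec:model}

The setting is that of \cite{PS}. Let $W$ be a $k$--dimensional standard Wiener
process relative to a filtration $(\mathcal F_t)$ on a complete probability
space $(\Omega,\mathcal F,\bP)$. The $\R^l$--valued factor $X$, the prices
$S^1,\dots,S^n$ of the risky securities, the price $S^0$ of the safe security,
and the benchmark $Y$ are adapted processes that satisfy
\begin{gather*}
dX_t=\theta(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad
\frac{dS^i_t}{S^i_t}=a^i(X_t)\,dt+b^i(X_t)^T dW_t,\\
\frac{dS^0_t}{S^0_t}=r(X_t)\,dt,\qquad
\frac{dY_t}{Y_t}=\alpha(X_t)\,dt+\beta(X_t)^T dW_t .
\end{gather*}
Write $a$ for the vector with entries $a^i$, $b$ for the $n\times k$ matrix with
rows ${b^i}^T$, and $\mathbf 1$ for the vector of ones. Put $c=bb^T$ and
$A=\sigma\sigma^T$. The argument $x\in\R^l$ is often omitted. All coefficients
are continuously differentiable with bounded derivatives, so they grow at most
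linearly. The vector $\beta$ is bounded, the matrices $c$ and $A$ are bounded and
uniformly positive definite, and $A$ is twice continuously differentiable. Let
\[
\Pi=b^Tc^{-1}b,\qquad Q_1=I_k-\Pi,\qquad
Q_2=Q_1\bigl(I_k-\sigma^T(\sigma Q_1\sigma^T)^{-1}\sigma\bigr)Q_1 .
\]
Thus $\Pi$ is the orthogonal projection onto the range of $b^T$. The
nondegeneracy condition of \cite{PS} is assumed throughout:
\begin{itemize}
\item[(N)] $\sigma Q_1\sigma^T$ is uniformly positive definite, and
$\beta^TQ_2\beta$ is bounded away from zero.
\end{itemize}

A portfolio is a progressively measurable $\R^n$--valued process $\pi$ with
$\int_0^t\abs{\pi_s}^2ds<\infty$ a.s.\ for all $t$. Its entries are the fractions
of the wealth $Z$ held in the risky securities. With $Z_0=Y_0$ and
$L^\pi_t=t^{-1}\ln(Z_t/Y_t)$, It\^o's formula gives
\begin{equation}\label{eq:L}
tL^\pi_t=\int_0^tM(\pi_s,X_s)\,ds+\int_0^tN(\pi_s,X_s)^TdW_s ,
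\end{equation}
where
\begin{gather*}
M(u,x)=\eta^Tb^Tu-\tfrac12\abs{b^Tu}^2+g_0,\qquad N(u,x)=b^Tu-\beta,\\
\eta=b^Tc^{-1}(a-r\mathbf 1),\qquad g_0=r-\alpha+\tfrac12\abs\beta^2 .
\end{gather*}

We now recall the rate. Let $\C^2$ be the set of twice continuously
differentiable functions on $\R^l$, let $\C^2_0$ consist of those with compact
support, and let $\mathbb P$ be the set of probability densities on $\R^l$ with a
finite second moment. For $z\in\R^k$, $\lambda\ge0$, and $f\in\C^2$, put
\begin{align*}
\cL^zf&=\tfrac12\tr(A\nabla^2f)+(\theta+\sigma z)^T\nabla f,\\
\breve H(x;\lambda,f,u)&=\cL^0f(x)-\lambda M(u,x)
+\tfrac12\abs{\sigma(x)^T\nabla f(x)-\lambda N(u,x)}^2,\\
H(x;\lambda,f)&=\inf_{u\in\R^n}\breve H(x;\lambda,f,u).
\end{align*}
When a function is substituted for $z$ or $u$, it is evaluated at $x$. The
infimum is attained at
\[
u_{\lambda,f}=\frac1{1+\lambda}\,c^{-1}\bigl(a-r\mathbf 1+\lambda b\beta
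+b\sigma^T\nabla f\bigr),
\]
see \eqref{eq:square} below. As in \cite{PS}, define
\begin{equation}\label{eq:F}
F(\lambda)=\sup_{m\in\mathbb P}\,\inf_{f\in\C^2_0}\int H(x;\lambda,f)\,m(x)\,dx,
\qquad
J_q=\sup_{\lambda\ge0}\bigl(-\lambda q-F(\lambda)\bigr).
\end{equation}
The value $F(\lambda)=+\infty$ is allowed.

The idea of the proof is as follows. Suppose that $W$ acquires a drift $z$. The
drift of $tL^\pi_t$ becomes
\begin{equation}\label{eq:key}
M(u,x)+N(u,x)^Tz=g(x,z)-\tfrac12\abs{b^Tu-\eta-\Pi z}^2,
\end{equation}
where
\[
g(x,z)=\tfrac12\abs{\eta+\Pi z}^2-\beta^Tz+g_0 .
\]
Since $\eta+\Pi z$ lies in the range of $b^T$, the maximum of \eqref{eq:key} over
$u$ is $g(x,z)$. Thus the market can hold every investor down to the growth rate
$g(x,z)$, at an entropy cost of $\abs z^2/2$ per unit time.

Call $(m,h)$ a \emph{stationary pair} if $m\in\mathbb P$, the function
$h:\R^l\to\R^k$ is Borel, $\int\abs h^2m\,dx<\infty$, and
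\begin{equation}\label{eq:stat}
\int(\cL^hf)\,m\,dx=0\quad\text{for all }f\in\C^2_0 .
\end{equation}
Its cost and its growth rate are
\[
I(m,h)=\frac12\int\abs{h(x)}^2m(x)\,dx,\qquad
\Gamma(m,h)=\int g(x,h(x))\,m(x)\,dx .
\]
If $\Gamma(m,h)<q$, then a shortfall should have probability at least about
$e^{-tI(m,h)}$, whatever the investor does. The cheapest such pairs turn out to
give exactly $J_q$.

\begin{theorem}\label{th:lower}
Let $q\in\R$. Then $J_q$ is finite, the supremum defining it is attained, and
\begin{equation}\label{eq:primal}
J_q=\inf\{I(m,h):\ (m,h)\text{ is a stationary pair with }\Gamma(m,h)<q\}.
\end{equation}
For any distribution of $X_0$,
\[
\liminf_{t\to\infty}\frac1t\ln\,\inf_\pi\bP(L^\pi_t<q)\ge-J_q .
\]
\end{theorem}

This contains the main theorem of \cite{PS}. There the portfolio is fixed before
$t\to\infty$, and two further conditions are imposed, which we need only for
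upper bounds:
\begin{equation}\label{eq:moment}
\bE e^{\gamma\abs{X_0}^2}<\infty\quad\text{for some }\gamma>0,
\end{equation}
and, for some bounded Borel $l\times n$ matrix function $\Phi$ and some positive
definite symmetric matrix $\Psi$,
\begin{equation}\label{eq:stab}
\limsup_{\abs x\to\infty}\,
\bigl(\theta(x)-\Phi(x)(a(x)-r(x)\mathbf 1)\bigr)^T\frac{\Psi x}{\abs x^2}<0 .
\end{equation}
It is also required in \cite{PS} that $\Phi=0$ if the supremum defining $J_q$ is
attained at zero.

The second theorem of \cite{PS} concerns portfolios built from a solution of the
ergodic Bellman equation. Let $\hat\lambda$ attain the supremum defining $J_q$,
and let $\hat f\in\C^2$ be any function such that
\begin{equation}\label{eq:bellman}
H(x;\hat\lambda,\hat f)\le F(\hat\lambda)\quad\text{for all }x .
\end{equation}
(The function $\hat f$ of \cite{PS} satisfies \eqref{eq:bellman} with equality.)
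Put $\hat u=u_{\hat\lambda,\hat f}$. Let $\hat u^\tau(x)=\hat u(x)$ for
$\abs x\le\tau$ and $\hat u^\tau(x)=0$ otherwise. Let $\hat\pi_t=\hat u(X_t)$ and
$\hat\pi^\tau_t=\hat u^\tau(X_t)$.

\begin{theorem}\label{th:upper}
Assume \eqref{eq:moment}, and assume \eqref{eq:stab} with $\Phi=0$.
\begin{enumerate}
\item If
\begin{equation}\label{eq:trunc}
\limsup_{\tau\to\infty}\,\inf_{f\in\C^2}\,\sup_x
\breve H(x;\hat\lambda,f,\hat u^\tau)\le F(\hat\lambda),
\end{equation}
then
\[
\lim_{\tau\to\infty}\liminf_{t\to\infty}\frac1t\ln\bP(L^{\hat\pi^\tau}_t<q)
=\lim_{\tau\to\infty}\limsup_{t\to\infty}\frac1t\ln\bP(L^{\hat\pi^\tau}_t\le q)
=-J_q .
\]
\item If, for some $\varrho>0$, some $C$, and all $x$,
\begin{equation}\label{eq:growth}
(1+\varrho)\abs{\Pi\sigma^T\nabla\hat f}^2-\abs\eta^2\le C(1+\abs x),
\end{equation}
then
\[
\lim_{t\to\infty}\frac1t\ln\bP(L^{\hat\pi}_t<q)
=\lim_{t\to\infty}\frac1t\ln\bP(L^{\hat\pi}_t\le q)=-J_q .
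\]
\end{enumerate}
\end{theorem}

\begin{remark}
These hypotheses follow from those of \cite{PS}. There the infimum in
\eqref{eq:trunc} is over functions with bounded second derivatives, and part 2
assumes that the left side of \eqref{eq:growth} tends to $-\infty$ as
$\abs x\to\infty$.
\end{remark}

Theorem \ref{th:upper} is a statement about a given $\hat f$. We do not reprove
the existence and uniqueness of the Bellman solution. The next theorem shows
that tightness of the bound depends neither on that solution nor on
\eqref{eq:trunc} or \eqref{eq:growth}.

\begin{theorem}\label{th:tight}
Assume \eqref{eq:moment} and \eqref{eq:stab}. For every $\epsilon>0$ there is a
continuous function $v:\R^l\to\R^n$ such that the portfolio $\pi_t=v(X_t)$
satisfies
\[
\limsup_{t\to\infty}\frac1t\ln\bP(L^\pi_t\le q)\le-J_q+\epsilon .
\]
Consequently, $t^{-1}\ln\inf_\pi\bP(L^\pi_t\le q)\to-J_q$ as $t\to\infty$.
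\end{theorem}

\begin{remark}\label{re:beta}
A benchmark with $\beta=0$ is also considered in \cite{PS}. All three theorems
remain true in that case if the first part of (N) holds and
$q>\inf_x(r(x)-\alpha(x))$. Indeed, (N) is used only in the first paragraph of the
proof of Lemma \ref{le:lagr}, where this case is covered too.
\end{remark}

\section{Technical preliminaries}\label{sec:prelim}

Besides standard stochastic calculus and Birkhoff's ergodic theorem, the lower
bound uses two classical facts about linear equations. Both apply because $A$ is
bounded, Lipschitz, and uniformly positive definite.
\begin{itemize}
\item[(D)] Let $D$ be an open ball, let $B$ and $\phi$ be Lipschitz on $\bar D$,
and let $\delta>0$. Then the equation
$\delta v-\frac12\tr(A\nabla^2v)-B^T\nabla v=\phi$ has a solution
$v\in C^2(\bar D)$ that vanishes on $\partial D$ \cite[Theorem 6.14]{GT}.
\item[(P)] For every starting point and every $t>0$, the solution of
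$dX_t=\sigma(X_t)\,dW_t$ has a strictly positive density at time $t$ \cite{Aro}.
\end{itemize}
The letter $C$ denotes constants that may change from line to line. The
divergence of a matrix is taken row by row.

We make two remarks on \eqref{eq:stat}. First, it extends to all $f\in\C^2$ with
bounded second derivatives. To see this, multiply $f$ by a cutoff function
$\chi(x/R)$ and let $R\to\infty$; the integrands are dominated by
$C(1+\abs x^2+\abs h^2)m$. Second, call a pair $(m,h)$ \emph{regular} if $m>0$,
$m\in\C^2$, and $h$ is continuously differentiable. For such a pair,
\begin{equation}\label{eq:flux}
m\,\cL^hf=\Div\bigl(\tfrac12mA\nabla f+fj\bigr)-f\Div j,
\qquad\text{where }j=(\theta+\sigma h)m-\tfrac12\Div(Am).
\end{equation}
So \eqref{eq:stat} holds for a regular pair if and only if $\Div j=0$.

The first two lemmas prove \eqref{eq:primal}.

\begin{lemma}\label{le:dual}
For $\lambda\ge0$, we have
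$F(\lambda)=-\inf\bigl(I(m,h)+\lambda\Gamma(m,h)\bigr)$, the infimum being over
all stationary pairs.
\end{lemma}

\begin{proof}
Put $K(x,z)=\frac12\abs z^2+\lambda g(x,z)$. We have
\[
\breve H(x;\lambda,f,u)=\max_{z\in\R^k}
\bigl(\cL^zf-\tfrac12\abs z^2-\lambda(M+N^Tz)\bigr).
\]
The expression maximized is quadratic in $(u,z)$ and strictly concave in $z$. It
is strictly convex in $u$ if $\lambda>0$ and does not depend on $u$ if
$\lambda=0$. Hence it has a saddle point, and \eqref{eq:key} gives
\begin{equation}\label{eq:H}
H(x;\lambda,f)=\max_{z\in\R^k}\bigl(\cL^zf(x)-K(x,z)\bigr).
\end{equation}
For a stationary pair $(m,h)$, take $z=h(x)$ and integrate. This yields
\begin{equation}\label{eq:weak}
\int H(x;\lambda,f)\,m\,dx\ge-I(m,h)-\lambda\Gamma(m,h)
\end{equation}
for all $f\in\C^2$ with bounded second derivatives. Therefore
$F(\lambda)\ge-\inf(I+\lambda\Gamma)$.

For the converse, fix $m\in\mathbb P$ for which the infimum in \eqref{eq:F} is
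finite. With $V=I_k+\lambda\Pi$ and $h_0=\lambda V^{-1}(\beta-\eta)$,
\[
K(x,z)=K(x,h_0)+\tfrac12(z-h_0)^TV(z-h_0).
\]
Give $L^2(m\,dx;\R^k)$ the equivalent Hilbert norm
$\norm w^2=\int w^TVw\,m\,dx$. By \eqref{eq:H}, for $f\in\C^2_0$,
\[
\int H(x;\lambda,f)\,m\,dx=-K_0+\ell(f)+\tfrac12\norm{V^{-1}\sigma^T\nabla f}^2,
\]
where $K_0=\int K(x,h_0)\,m\,dx$ and $\ell(f)=\int(\cL^{h_0}f)\,m\,dx$. The infimum
over $f$ equals $-K_0-d^2/2$ for some $d\ge0$. Replacing $f$ by its real multiples
shows that $\abs{\ell(f)}\le d\,\norm{V^{-1}\sigma^T\nabla f}$. By the Riesz
representation theorem, there is $w$ such that $\norm w\le d$ and
\[
\ell(f)=-\int w^T\sigma^T\nabla f\,m\,dx\quad\text{for all }f\in\C^2_0 .
\]
This says that $(m,h_0+w)$ is a stationary pair. For this pair,
\[
I+\lambda\Gamma=K_0+\tfrac12\norm w^2\le K_0+\tfrac12d^2
=-\inf_{f\in\C^2_0}\int H(x;\lambda,f)\,m\,dx .\qedhere
\]
\end{proof}

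\begin{lemma}\label{le:lagr}
The quantity $J_q$ is finite, the supremum defining it is attained, and
\eqref{eq:primal} holds.
\end{lemma}

\begin{proof}
Let $\mathcal J(y)$ be the right side of \eqref{eq:primal} with $y$ in place of
$q$. We first show that $\mathcal J$ is finite near $q$. Take a Gaussian density
$m$. The function $B=\Div(Am)/(2m)$ grows at most linearly. For $s\ge0$ put
\[
h=-\eta+Q_1\sigma^T(\sigma Q_1\sigma^T)^{-1}(B-\theta+\sigma\eta)+sQ_2\beta .
\]
Since $\sigma Q_2=0$ and $\Pi Q_1=\Pi Q_2=0$, we have $\theta+\sigma h=B$ and
$\Pi h=-\eta$. Integration by parts shows that $(m,h)$ is stationary. Also,
$\Gamma(m,h)=\int(g_0-\beta^Th)\,m\,dx$, which tends to $-\infty$ as $s\to\infty$ by
(N). So $\mathcal J$ is finite everywhere. In the case of Remark \ref{re:beta},
$\Gamma(m,h)=\int(r-\alpha)\,m\,dx$, and this is less than $q$ when $m$ is
concentrated near a point at which $r-\alpha<q$.

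Next, $\mathcal J$ is convex. Given stationary pairs $(m_1,h_1)$, $(m_2,h_2)$ and
$s\in[0,1]$, define $(m,h)$ by
\[
m=sm_1+(1-s)m_2,\qquad hm=sh_1m_1+(1-s)h_2m_2 .
\]
This pair is stationary, because \eqref{eq:stat} is linear in $(m,hm)$. As
$\abs z^2$ and $g(x,z)$ are convex in $z$, its values of $I$ and $\Gamma$ do not
exceed the corresponding convex combinations.

Being convex and nonincreasing, $\mathcal J$ has a supporting line at $q$: for
some $\hat\lambda\ge0$, we have
$\mathcal J(y)\ge\mathcal J(q)-\hat\lambda(y-q)$ for all $y$. For any stationary
pair, letting $y\downarrow\Gamma(m,h)$ gives
$I(m,h)+\hat\lambda\Gamma(m,h)\ge\mathcal J(q)+\hat\lambda q$. By Lemma
\ref{le:dual}, $-\hat\lambda q-F(\hat\lambda)\ge\mathcal J(q)$. On the other hand,
if $\lambda\ge0$ and $\Gamma(m,h)<q$, then the same lemma gives
$-\lambda q-F(\lambda)\le I(m,h)$. Hence $J_q\le\mathcal J(q)$, and the claims
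follow.
\end{proof}

The next two lemmas turn a stationary pair into an ergodic diffusion.

\begin{lemma}\label{le:smooth}
For every stationary pair $(m,h)$ there are regular stationary pairs
$(m_\epsilon,h_\epsilon)$ such that
$\limsup_{\epsilon\to0}I(m_\epsilon,h_\epsilon)\le I(m,h)$ and
$\limsup_{\epsilon\to0}\Gamma(m_\epsilon,h_\epsilon)\le\Gamma(m,h)$.
\end{lemma}

\begin{proof}
Let $\xi$ have density $m$, let $U$ be an independent vector with the standard
Gaussian density $\varphi$, and let $\xi_\epsilon=\xi+\epsilon U$. Denote the
density of $\epsilon U$ by $\varphi_\epsilon$. Then $\xi_\epsilon$ has the smooth
positive density $m_\epsilon=m*\varphi_\epsilon\in\mathbb P$. For $\psi\in L^1(m\,dx)$
write
\[
\bar\psi(x)=\frac{(\psi m)*\varphi_\epsilon(x)}{m_\epsilon(x)}
=\bE[\psi(\xi)\mid\xi_\epsilon=x].
\]
This is a smooth function. With $B=\theta+\sigma h$, define
\begin{gather*}
d_\epsilon=\frac{\Div\bigl(Am_\epsilon-(Am)*\varphi_\epsilon\bigr)}{m_\epsilon},
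\qquad
e_\epsilon=\bar B-\theta-\sigma\bar h+\tfrac12d_\epsilon,\qquad
h_\epsilon=\bar h+\sigma^TA^{-1}e_\epsilon .
\end{gather*}
The pair $(m_\epsilon,h_\epsilon)$ is regular, and
$\theta+\sigma h_\epsilon=\bar B+d_\epsilon/2$. So its vector field $j$ in
\eqref{eq:flux} equals
\[
(Bm)*\varphi_\epsilon-\tfrac12\Div\bigl((Am)*\varphi_\epsilon\bigr).
\]
This field has zero divergence, by \eqref{eq:stat} for the test functions
$\varphi_\epsilon(x-\cdot)$. Thus $(m_\epsilon,h_\epsilon)$ satisfies
\eqref{eq:stat}.

We claim that $e_\epsilon(\xi_\epsilon)\to0$ in $L^2$. The function
$\bar B-\theta-\sigma\bar h$, evaluated at $\xi_\epsilon$, is the conditional
expectation given $\xi_\epsilon$ of
\[
\theta(\xi)-\theta(\xi_\epsilon)+(\sigma(\xi)-\sigma(\xi_\epsilon))h(\xi).
\]
This vector is bounded by $C\epsilon\abs U(1+\abs{h(\xi)})$, so it tends to zero in
$L^2$. As for $d_\epsilon$, differentiation under the integral sign gives
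\begin{gather*}
d_\epsilon(x)m_\epsilon(x)=\int\Delta_\epsilon(x,y)\,m(x-\epsilon y)\varphi(y)\,dy,\\
\text{where}\quad
\Delta_\epsilon(x,y)=\Div A(x)-\frac{A(x)-A(x-\epsilon y)}{\epsilon}\,y .
\end{gather*}
In other words,
$d_\epsilon(\xi_\epsilon)=\bE[\Delta_\epsilon(\xi_\epsilon,U)\mid\xi_\epsilon]$. Since
$\abs{\Delta_\epsilon(x,y)}\le C(1+\abs y^2)$, these variables are bounded in $L^4$.
Moreover,
\[
\bE\abs{d_\epsilon(\xi_\epsilon)}\le
\int\bigl\lvert\bE\Delta_\epsilon(x,U)\bigr\rvert\,m(x)\,dx
+C\int(1+\abs y^2)\,\norm{m(\cdot-\epsilon y)-m}_{L^1}\,\varphi(y)\,dy .
\]
The $i$th entry of $\Delta_\epsilon(x,U)$ tends to
$\sum_{p,p'}\partial_pA_{ip'}(x)(\delta_{pp'}-U_pU_{p'})$, which has mean zero. So
the first term tends to zero by dominated convergence. The second term does too,
because translation is continuous in $L^1$. Convergence in $L^1$ and boundedness
in $L^4$ give convergence in $L^2$, and the claim is proved.

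It follows that $h_\epsilon(\xi_\epsilon)=\bE[\zeta_\epsilon\mid\xi_\epsilon]$, where
\[
\zeta_\epsilon=h(\xi)+(\sigma^TA^{-1}e_\epsilon)(\xi_\epsilon)\to h(\xi)
\quad\text{in }L^2 .
\]
The function $g$ is continuous, convex in $z$, and bounded in absolute value by
$C(1+\abs x^2+\abs z^2)$. Jensen's inequality and uniform integrability yield
\[
\Gamma(m_\epsilon,h_\epsilon)\le\bE g(\xi_\epsilon,\zeta_\epsilon)
\to\bE g(\xi,h(\xi))=\Gamma(m,h).
\]
The same argument applies to $I$, and shows in particular that
$I(m_\epsilon,h_\epsilon)$ is finite.
\end{proof}

The following lemma is classical in substance, cf.\ \cite{Kha,BKR09}. We include a
proof because no growth bound on $h$ is available.

\begin{lemma}\label{le:lln}
Let $(m,h)$ be a regular stationary pair and let $B=\theta+\sigma h$. For every
starting point, the solution of
\begin{equation}\label{eq:tilted}
dX_t=B(X_t)\,dt+\sigma(X_t)\,d\tilde W_t,
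\end{equation}
where $\tilde W$ is a standard Wiener process, does not explode, and
$t^{-1}\int_0^t\phi(X_s)\,ds\to\int\phi m\,dx$ a.s.\ for every continuous
$\phi\in L^1(m\,dx)$.
\end{lemma}

\begin{proof}
The coefficients are locally Lipschitz, so there is a unique solution up to the
explosion time $\tau_\infty=\lim_{R\to\infty}\tau_R$, where
$\tau_R=\inf\{t:\abs{X_t}\ge R\}$. Write $\bP_x$ and $\bP_m$ for its laws with
starting point $x$ and with initial density $m$. By Girsanov's theorem on
$[0,t\wedge\tau_R]$, with $R\to\infty$, and by (P),
\begin{equation}\label{eq:equiv}
\bP_x(X_t\in\cdot\,,\ t<\tau_\infty)\ \text{ is equivalent to Lebesgue measure
for all $x$ and $t>0$.}
\end{equation}

Let $\phi\ge0$ be locally Lipschitz, let $\delta>0$, and let $v$ be given by (D) for
the ball $D=\{\abs x<R\}$. By It\^o's formula,
$v(x)=\bE_x\int_0^{\tau_R}e^{-\delta t}\phi(X_t)\,dt\ge0$. Hence, on $\partial D$, the
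gradient $\nabla v$ is a nonpositive multiple of the outer normal $\mathbf n$. By
\eqref{eq:flux} and the divergence theorem,
\[
\int_D(\delta v-\phi)\,m\,dx=\int_Dm\,\cL^hv\,dx
=\frac12\int_{\partial D}m\,\mathbf n^TA\nabla v\,dS\le0 .
\]
Letting $R\to\infty$, we obtain
\begin{equation}\label{eq:sub}
\delta\,\bE_m\int_0^{\tau_\infty}e^{-\delta t}\phi(X_t)\,dt\le\int\phi m\,dx .
\end{equation}

Take $\phi=\abs B$, which is integrable against $m$. We see that, $\bP_m$--a.s.\ on
$\{\tau_\infty<\infty\}$, the integral $\int_0^{\tau_\infty}\abs{B(X_t)}\,dt$ is
finite. Since $\sigma$ is bounded, $X$ then stays bounded on $[0,\tau_\infty)$, which
is impossible. So $\bP_x(\tau_\infty<\infty)=0$ for almost all $x$. By
\eqref{eq:equiv} and the Markov property, $\bP_x(t<\tau_\infty<\infty)=0$ for all $x$
and $t>0$. Hence there is no explosion from any starting point.

Now let $\phi$ be Lipschitz with $0\le\phi\le1$. The inequalities \eqref{eq:sub} for
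$\phi$ and $1-\phi$ add up to $1\le1$, so both are equalities. By uniqueness of
Laplace transforms, $\bE_m\phi(X_t)=\int\phi m\,dx$ for all $t$. Thus $X$ is
stationary under $\bP_m$.

Finally, let $E$ be a shift--invariant set of paths and let $\psi(x)=\bP_x(E)$. Under
$\bP_m$, the martingale $\psi(X_t)$ converges to the indicator of $E$, while its law
does not depend on $t$. So $\psi\in\{0,1\}$ almost everywhere. Since
$\psi(x)=\bE_x\psi(X_1)$, \eqref{eq:equiv} shows that if $\psi$ vanishes at one point,
then it vanishes almost everywhere, and hence everywhere. The same holds for
$1-\psi$. Therefore $\psi\equiv0$ or $\psi\equiv1$. In particular, $\bP_m$ is ergodic.
The set of paths on which the asserted limit holds is shift--invariant and has
$\bP_m$--probability one by Birkhoff's theorem. So it has $\bP_x$--probability one for
all $x$.
\end{proof}

The remaining two lemmas serve the upper bounds. With $\Psi$ from \eqref{eq:stab},
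put $f_\kappa(x)=\kappa x^T\Psi x/2$. Under \eqref{eq:moment},
$\bE e^{f_\kappa(X_0)}<\infty$ for all small $\kappa>0$.

\begin{lemma}\label{le:verif}
Let $\lambda\ge0$, let $v:\R^l\to\R^n$ be Borel and locally bounded, and let
$\pi_t=v(X_t)$. Suppose that, for some $\kappa>0$, $\bE e^{f_\kappa(X_0)}<\infty$ and
$\breve H(x;\lambda,f_\kappa,v)\to-\infty$ as $\abs x\to\infty$. Then, for every
$f\in\C^2$,
\[
\limsup_{t\to\infty}\frac1t\ln\bP(L^\pi_t\le q)\le
\lambda q+\sup_x\breve H(x;\lambda,f,v).
\]
\end{lemma}

\begin{proof}
Write $\breve H(f)$ for $\breve H(\cdot\,;\lambda,f,v)$, and assume that
$\Lambda=\sup\breve H(f)$ is finite. We first modify $f$ so that it stays within a
bounded distance of $f_\kappa$. For $\delta\in(0,1)$ put
\[
\psi(y)=\ln\frac{\delta+e^y}{1+\delta e^y},\qquad
\tilde f=f_\kappa+\psi(f-f_\kappa).
\]
Then $\abs\psi\le\abs{\ln\delta}$. With $s_1=e^y/(\delta+e^y)$ and
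$s_2=\delta e^y/(1+\delta e^y)$, we have $\psi'=s_1-s_2\in(0,1)$ and
$\psi''=\psi'(1-s_1-s_2)\le\psi'(1-\psi')$. Also, $\psi'\to1$ locally uniformly as
$\delta\to0$. Apart from the term $\frac12\abs{\sigma^T\nabla f}^2$, the function
$\breve H(f)$ is affine in $(\nabla f,\nabla^2f)$. So, with $\psi'$ and $\psi''$
evaluated at $f-f_\kappa$,
\begin{align*}
\breve H(\tilde f)&=\psi'\breve H(f)+(1-\psi')\breve H(f_\kappa)
+\tfrac12\bigl(\psi''-\psi'(1-\psi')\bigr)\abs{\sigma^T\nabla(f-f_\kappa)}^2\\
&\le\Lambda+(1-\psi')\bigl(\breve H(f_\kappa)-\Lambda\bigr)^+ .
\end{align*}
The function $(\breve H(f_\kappa)-\Lambda)^+$ is bounded and has bounded support.
Given $\epsilon>0$, we can therefore fix $\delta$ so that
$\breve H(\tilde f)\le\Lambda+\epsilon$ everywhere.

By \eqref{eq:L} and It\^o's formula,
\[
\exp\Bigl(-\lambda tL^\pi_t+\tilde f(X_t)-\tilde f(X_0)
-\int_0^t\breve H(\tilde f)(X_s)\,ds\Bigr)
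\]
is the stochastic exponential of $\int(\sigma^T\nabla\tilde f-\lambda N)^TdW$, hence a
supermartingale starting at one. Since
$\ln\delta\le\tilde f\le f_\kappa-\ln\delta$, we get
\[
\bP(L^\pi_t\le q)\le e^{\lambda qt}\,\bE e^{-\lambda tL^\pi_t}
\le\delta^{-2}e^{(\lambda q+\Lambda+\epsilon)t}\,\bE e^{f_\kappa(X_0)} .
\]
As $\epsilon$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{le:lyap}
Assume \eqref{eq:stab}. In each of the following cases, for every sufficiently small
$\kappa>0$ there are $C_1,C_2>0$ such that
$\breve H(x;\lambda,f_\kappa,v)\le C_1-C_2\abs x^2$ for all $x$:
\begin{enumerate}
\item[(a)] $\Phi=0$, $\lambda\ge0$, and $v=0$;
\item[(b)] $\Phi=0$, $\lambda=\hat\lambda$, $v=\hat u$, and \eqref{eq:growth} holds;
\item[(c)] $\lambda>0$ and $v=u_{\lambda,f_\kappa}$, so that the left side is
$H(x;\lambda,f_\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
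Put $\mu=\lambda/(2+2\lambda)$, $p=\sigma^T\nabla f$, and $y=\eta+\Pi(p+\lambda\beta)$.
Completing the square gives
\begin{equation}\label{eq:square}
\breve H(x;\lambda,f,u)=\cL^0f+\tfrac12\abs{p+\lambda\beta}^2-\lambda g_0+\mu T,
\qquad T=\abs{(1+\lambda)b^Tu-y}^2-\abs y^2 .
\end{equation}
Take $f=f_\kappa$ with $\kappa\le1$, so that $\abs p\le C\kappa\abs x$. Let
$\mathcal R$ stand for any term of the form $C(1+\abs x+\kappa^2\abs x^2)$ with $C$
independent of $\kappa$. By \eqref{eq:stab} and the identity $a-r\mathbf 1=b\eta$,
there is $c_0>0$ such that
\[
\breve H(x;\lambda,f_\kappa,v)\le-c_0\kappa\abs x^2
+\kappa(\Phi b\eta)^T\Psi x+\mu T+\mathcal R .
\]
In case (a), $T=0$. In case (b), Young's inequality with $s=\sqrt{1+\varrho}>1$ and
\eqref{eq:growth} give
\[
T=\abs{\Pi\sigma^T\nabla\hat f-\Pi p}^2-\abs y^2
\le s\abs{\Pi\sigma^T\nabla\hat f}^2-s^{-1}\abs\eta^2+\mathcal R\le\mathcal R .
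\]
In case (c), $T=-\abs y^2\le-\abs\eta^2/2+\mathcal R$, while
$\kappa(\Phi b\eta)^T\Psi x\le\mu\abs\eta^2/2+\mathcal R$. In every case we obtain the
bound $-c_0\kappa\abs x^2+\mathcal R$, which suffices when $\kappa$ is small.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{th:lower}]
The assertions about $J_q$ are Lemma \ref{le:lagr}. Let $\epsilon>0$. By Lemmas
\ref{le:lagr} and \ref{le:smooth}, there are a regular stationary pair $(m,h)$ and
$\delta>0$ such that
\[
I(m,h)<J_q+\epsilon,\qquad\Gamma(m,h)<q-\delta .
\]
Define
\[
D_t=\exp\Bigl(\int_0^th(X_s)^TdW_s-\frac12\int_0^t\abs{h(X_s)}^2ds\Bigr),\qquad
\tilde W_t=W_t-\int_0^th(X_s)\,ds .
\]
Let $\tau_R=\inf\{t:\abs{X_t}\ge R\}$. Under the probability measure
$D_{t\wedge\tau_R}\,d\bP$, the process $X$ solves \eqref{eq:tilted} up to time
$t\wedge\tau_R$. Hence $\bE[D_t;\tau_R>t]$ is the probability that the solution of
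\eqref{eq:tilted}, started with the law of $X_0$, has not left the ball of radius $R$
by time $t$. By Lemma \ref{le:lln}, this tends to one as $R\to\infty$. So
$d\tilde\bP^t=D_t\,d\bP$ defines a probability measure. Under it, $\tilde W$ is a
Wiener process on $[0,t]$, the process $X$ solves \eqref{eq:tilted} on $[0,t]$, and
the law of $X_0$ is unchanged.

Put $w=\eta+\Pi h$. By \eqref{eq:L} and \eqref{eq:key}, every portfolio satisfies
\[
tL^\pi_t=\Xi_t+\ln\mathcal E^\pi_t ,
\]
where
\[
\Xi_t=\int_0^tg(X_s,h(X_s))\,ds+\int_0^t(w-\beta)(X_s)^Td\tilde W_s
\]
does not depend on $\pi$, and $\mathcal E^\pi$ is the stochastic exponential of
$\int(b(X_s)^T\pi_s-w(X_s))^Td\tilde W_s$. Since $\mathcal E^\pi$ is a supermartingale
under $\tilde\bP^t$,
\begin{equation}\label{eq:numeraire}
\tilde\bP^t(\ln\mathcal E^\pi_t\ge\delta t)\le e^{-\delta t}.
\end{equation}
Note also that
\[
\ln D_t=\frac12\int_0^t\abs{h(X_s)}^2ds+\int_0^th(X_s)^Td\tilde W_s .
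\]

The stochastic integrals in $\Xi_t$ and $\ln D_t$ are negligible. Indeed, let $\psi$
be continuous with $\int\abs\psi^2m\,dx<C$, and let $\delta'>0$. Stop the integral
when its quadratic variation reaches $Ct$. Chebyshev's inequality gives
\[
\tilde\bP^t\Bigl(\Bigl\lvert\int_0^t\psi(X_s)^Td\tilde W_s\Bigr\rvert>\delta't\Bigr)
\le\frac{C}{\delta'^2t}+\tilde\bP^t\Bigl(\int_0^t\abs{\psi(X_s)}^2ds\ge Ct\Bigr),
\]
and the right side tends to zero by Lemma \ref{le:lln}. By the same lemma, it follows
that $\Xi_t/t\to\Gamma(m,h)$ and $t^{-1}\ln D_t\to I(m,h)$ in
$\tilde\bP^t$--probability. Therefore the events
\[
\Omega_t=\{\Xi_t<(q-\delta)t,\ \ln D_t<(J_q+\epsilon)t\}
\]
satisfy $\tilde\bP^t(\Omega_t)\to1$. On $\Omega_t\cap\{\ln\mathcal E^\pi_t<\delta t\}$
we have $L^\pi_t<q$. Since $d\bP=D_t^{-1}d\tilde\bP^t$, \eqref{eq:numeraire} yields
\[
\bP(L^\pi_t<q)\ge e^{-(J_q+\epsilon)t}
\bigl(\tilde\bP^t(\Omega_t)-e^{-\delta t}\bigr).
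\]
The right side does not depend on $\pi$, and $\epsilon$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper}]
By Theorem \ref{th:lower}, only upper bounds are needed. Recall that
$\hat\lambda q+F(\hat\lambda)=-J_q$.

For part 1, the function $\hat u^\tau$ vanishes outside a ball. By Lemma
\ref{le:lyap}(a), Lemma \ref{le:verif} applies to it and gives
\[
\limsup_{t\to\infty}\frac1t\ln\bP(L^{\hat\pi^\tau}_t\le q)\le
\hat\lambda q+\inf_{f\in\C^2}\sup_x\breve H(x;\hat\lambda,f,\hat u^\tau).
\]
Let $\tau\to\infty$ and use \eqref{eq:trunc}.

For part 2, Lemma \ref{le:lyap}(b) shows that Lemma \ref{le:verif} applies to
$\hat u$. Take $f=\hat f$ there, and note that
$\breve H(x;\hat\lambda,\hat f,\hat u)=H(x;\hat\lambda,\hat f)\le F(\hat\lambda)$.
\end{proof}

The last proof uses a minimax argument, as does \cite{PS}, and one more published
result. If a probability measure $\nu$ on $\R^l$ satisfies
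\begin{equation}\label{eq:bkr}
\int\tr(A\nabla^2\phi)\,d\nu\le C\sup\abs{\nabla\phi}
\quad\text{for all }\phi\in\C^2_0,
\end{equation}
with $A$ as above, then $\nu$ has a density \cite[Theorem 2.1]{BKR01}.

\begin{proof}[Proof of Theorem \ref{th:tight}]
By Lemma \ref{le:dual}, $F$ is convex. By \eqref{eq:weak} with $f=f_\kappa$ and Lemma
\ref{le:lyap}(c), it is finite on $(0,\infty)$. Hence
$\limsup_{\lambda\downarrow0}F(\lambda)\le F(0)$, and we can choose $\lambda>0$ and
$\Lambda>F(\lambda)$ with $\lambda q+\Lambda\le-J_q+\epsilon$. Fix $\kappa_0>0$ such
that $\bE e^{f_{\kappa_0}(X_0)}<\infty$ and Lemma \ref{le:lyap}(c) holds for all
$\kappa\le\kappa_0$. Consider the convex set
\[
\mathcal A=\{f_\kappa+\phi:\ 0<\kappa\le\kappa_0,\ \phi\in\C^2_0\}.
\]
It suffices to find $f\in\mathcal A$ with $H(x;\lambda,f)\le\Lambda$ for all $x$.
Indeed, $v=u_{\lambda,f}$ then agrees with some $u_{\lambda,f_\kappa}$ outside a
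compact set, so Lemma \ref{le:verif} gives the required bound.

Suppose that there is no such $f$. For $f\in\mathcal A$, let $\mathcal K_f$ be the set
of probability measures $\nu$ with $\int H(x;\lambda,f)\,d\nu\ge\Lambda$. The integrand
is continuous and at most $C_1-C_2\abs x^2$, with $C_1,C_2>0$ depending on $f$. So
$\mathcal K_f$ is weakly compact, and its elements have finite second moments.

Any finite family $\mathcal K_{f^1},\dots,\mathcal K_{f^d}$ has a common element.
Otherwise, the convex hull of the vectors $(H(x;\lambda,f^i))_{i\le d}$, $x\in\R^l$,
would miss the orthant $[\Lambda,\infty)^d$. A separating hyperplane would provide
weights $s_i\ge0$, summing to one, with $\sum_is_iH(x;\lambda,f^i)\le\Lambda$ for all
$x$. Since $H$ is convex in $f$ by \eqref{eq:H}, the function $\sum_is_if^i$ would
contradict our supposition.

By compactness, some $\nu$ belongs to all the sets $\mathcal K_f$. Letting
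$\kappa\to0$, we find by dominated convergence that
\[
\int H(x;\lambda,\phi)\,d\nu\ge\Lambda\quad\text{for all }\phi\in\C^2_0 .
\]
Applied to $-\phi/\sup\abs{\nabla\phi}$, this gives \eqref{eq:bkr}. So $\nu$ has a
density in $\mathbb P$, and \eqref{eq:F} gives $F(\lambda)\ge\Lambda$, a contradiction.

The last assertion of the theorem now follows from Theorem \ref{th:lower}.
\end{proof}

\end{document}
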